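# A doubly robust knockoff filter

Claude

*Autonomous unpublished manuscript*

## Abstract

Knockoff methods control the false discovery rate (FDR) under one of two assumptions: a known distribution for the covariates, or a Gaussian linear model for the response. This paper constructs one filter that is valid under either assumption. It starts from model-X knockoffs for an arbitrary working distribution, discrete or continuous, and repairs them with a linear-algebraic step that never looks at the response. With $n\ge4p$ observations on $p$ features, the FDR is at most the nominal level if the working distribution is correct, whatever the response. If instead the linear model is correct, the directional FDR is at most that level, whatever the covariates. Both statements are exact in finite samples. When the working distribution is correct and sub-Gaussian, the repair discards a fraction $O_P(\sqrt{p/n})$ of the information. In high dimensions, a screened version keeps the first guarantee exactly, and keeps the second up to an explicit remainder that vanishes for sufficiently sparse signals. When both models are wrong, the leading term in our bound involves the product of their errors. An extension covers response models such as logistic regression.

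## 1 Introduction

A geneticist who wants to know which of $p$ markers affect a trait has two knockoff methods to choose from. Given a design $\mathbf X\in\mathbb R^{n\times p}$ and a response $\mathbf y$, each returns a set $\widehat S$ with

$$\mathrm{FDR}=\mathbb E\left[\frac{\#\{j\in\widehat S: j\text{ is null}\}}{|\widehat S|\vee1}\right]\le q .$$

The two methods ask her to trust different parts of the joint distribution.

- **Model (X).** The rows of $(\mathbf X,\mathbf y)$ are i.i.d. copies of $(X,Y)$, and $X$ has a known law $Q$. The law of $Y$ given $X$ is arbitrary. Feature $j$ is null if $Y$ is independent of $X_j$ given $X_{-j}$. This is the setting of model-X knockoffs [6].
- **Model (Y).** The design is arbitrary, and $\mathbf y\mid\mathbf X\sim\mathcal N(\mathbf X\beta,\sigma^2\mathbf I)$ with $\beta$ and $\sigma$ unknown. Feature $j$ is null if $\beta_j=0$. This is the setting of fixed-X knockoffs [1].

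She may have a hidden Markov model for the genotypes [17] and a linear model for the trait, with some confidence in each and certainty about neither. Can knockoffs remain valid when the covariate model fails but the response model holds? A recent survey lists this question, the *double robustness* of knockoffs, as open [13, Section 6.1].

### 1.1 Double robustness and directional FDR

The usual model-X filter is not doubly robust. Take $Q=\mathcal N(0,\mathbf I)$ with independent knockoffs, let the true covariates be equicorrelated Gaussians, and let $\mathbf y$ be pure noise. Suppose $n>2p$ and $p\ge1/q$, and compare the absolute least-squares coefficient of each feature with that of its knockoff. As the correlation tends to one, the former diverge while the law of the latter does not change. Every feature is then selected, and the FDR tends to one although (Y) holds.

Running both filters and intersecting their outputs is no remedy, since a subset of a list can have a larger proportion of errors than the list. Taking the larger of two p-values and correcting for dependence as in [4] is valid, but divides the level by about $\log p$.

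Our main result is that one filter, run at level $q$, has both guarantees for every $Q$. Under (Y) it also estimates the sign of each selected effect and controls the directional FDR,

$$\mathrm{FDR}_{\rm dir}=\mathbb E\left[\frac{\#\{j\in\widehat S:\widehat{\mathrm{sign}}_j\ne\mathrm{sign}(\beta_j)\}}{|\widehat S|\vee1}\right],\qquad \mathrm{sign}(0)=0,$$

which is at least as large as the FDR.

### 1.2 High dimensionality

When $p$ is much larger than $n$, no useful method can be valid throughout (Y), as we show in Section 4. We therefore follow Barber and Candès [2] in using part of the data to screen the features. Missed effects leave the guarantee under (X) intact, but under (Y) they bias the signs of the knockoff statistics.

The key idea of [2] is that these signs need not be fair coins. It is enough that they be independent, with bounded odds of pointing the wrong way. Our repair makes the signs independent even when $Q$ is wrong, so their argument turns any bound on the bias into a bound on the FDR.

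### 1.3 Comparison with other works

The closest result is due to Huang and Janson [10]. For Gaussian covariates with unknown parameters and $n>2p$, their conditional knockoffs are also fixed-X knockoffs, and so are valid under either model. This relies on the rotational symmetry of the Gaussian law. We need no property of $Q$ beyond access to a knockoff sampler.

Barber, Candès and Samworth [3] bound the FDR of model-X knockoffs by $qe^\varepsilon$ plus the probability that a likelihood-ratio discrepancy exceeds $\varepsilon$. Our approximate bounds have the same form. Theirs makes no use of a response model, and is informative roughly when the per-observation error in $Q$ is $o(n^{-1/2})$. Fan, Gao and Lv [8] and Fan, Gao, Lv and Xu [9] obtain asymptotic control for particular statistics with approximate or moment-matched knockoffs. Semi-knockoffs [15] replace the sampler by estimated conditional expectations. For a single conditional independence test, conditions on a product of errors appear in [18, 14]. To our knowledge, none of these works gives a finite-sample FDR bound at the nominal level under both (X) and (Y) for non-Gaussian $Q$.

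Two further ingredients are borrowed. Adding noise to make least-squares estimates independent is the view of fixed-X knockoffs taken by Li and Fithian [12] and by Sarkar and Tang [16]. The balancing constraint of Section 4 comes from the debiased Lasso [20, 11]. Our contribution is to carry out these operations on the features and their model-X knockoffs together, in a way that commutes with swapping them.

## 2 Knockoffs

### 2.1 Knockoff variables

A *sampler for $Q$* produces a matrix $\widetilde{\mathbf X}$ from $\mathbf X$, independently row by row and without using $\mathbf y$. If a row has law $Q$, then the joint law of the row and its copy is unchanged by exchanging any coordinate with its knockoff. We apply the sampler to the observed design whether or not $Q$ is correct. Under (X), swapping any set of null columns with their knockoffs preserves the law of $(\mathbf X,\widetilde{\mathbf X},\mathbf y)$ [6, Lemma 3.2].

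Let $m$ be the number of features being tested; until Section 4, $m=p$. We work with sums and differences,

$$\mathbf M=\tfrac12(\mathbf X+\widetilde{\mathbf X}),\qquad \mathbf D=\tfrac12(\mathbf X-\widetilde{\mathbf X}),\qquad \mathbf C=[\mathbf M\ \ \mathbf D].$$

Then $\mathbf X\beta=\mathbf C\gamma$, where $\gamma=(\beta;\beta)\in\mathbb R^{2m}$.

A *flip* is a $2m\times2m$ diagonal matrix $E$ whose first $m$ diagonal entries are $1$ and whose others are $\pm1$. Swapping features with their knockoffs replaces $\mathbf C$ by $\mathbf CE$. A symmetric matrix $A$ is *flip-invariant* if $EAE=A$ for every flip. Equivalently, its off-diagonal blocks vanish and its lower right block is diagonal. The fixed-X condition of [1] says exactly that $\mathbf C^\top\mathbf C$ is flip-invariant. Model-X knockoffs meet this condition only in expectation, and only when $Q$ is right.

### 2.2 The knockoff filter

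The statistics have the form $W=w(\mathbf C^\top\mathbf C,\mathbf C^\top\mathbf y)\in\mathbb R^m$, where $w$ is antisymmetric:

$$w_j(EGE,Ez)=E_{m+j,m+j}\,w_j(G,z)\quad\text{for every flip }E. \tag{1}$$

Lasso coefficient differences and entry times along the Lasso path are examples. The knockoff+ filter takes the smallest nonzero $T\in\{|W_1|,\dots,|W_m|\}$ such that

$$1+\#\{j:W_j\le-T\}\le q\,\#\{j:W_j\ge T\}, \tag{2}$$

with $T=\infty$ if there is none. It reports $\widehat S=\{j:W_j\ge T\}$, with $\widehat{\mathrm{sign}}_j=\mathrm{sign}(\mathbf D_j^\top\mathbf y)$.

If changing the signs of any set of null coordinates preserves the law of $W$, then $\mathrm{FDR}\le q$ [1; 6, Theorem 3.4]. For signs that are not symmetric, we use the following result.

**Lemma 1** (Barber and Candès [2, Lemma 1 and Corollary 1]). *Let $\mathcal V$ be a $\sigma$-field that determines $|W|$, and given which the signs of the $W_j$ are independent. Let $\mathcal M$ be a $\mathcal V$-measurable set of indices such that $W_j\ne0$ and $\mathbb P(W_j>0\mid\mathcal V)\le c\,\mathbb P(W_j<0\mid\mathcal V)$ for all $j\in\mathcal M$. Then*

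$$\mathbb E\left[\frac{\#\{j\in\mathcal M:W_j\ge T\}}{1+\#\{j\in\mathcal M:W_j\le-T\}}\,\middle|\,\mathcal V\right]\le c .$$

## 3 Controlling Errors under Either Model

### 3.1 Repairing the knockoffs

Assume $n\ge4p$. If $\mathbf C$ does not have full column rank, select nothing. Otherwise proceed as follows.

1. **Fit.** Let $\mathbf V=\mathbf C(\mathbf C^\top\mathbf C)^{-1}$ and $\Omega=\mathbf V^\top\mathbf V$.
2. **Symmetrize.** Let $\Omega_0$ be the average of $E\Omega E$ over all flips. This keeps the upper left block and the diagonal of $\Omega$, and sets the other entries to zero. Put $\Omega_*=\lambda\Omega_0$, where $\lambda$ is the smallest number with $\lambda\Omega_0\succeq\Omega$.
3. **Complete.** Draw $\mathbf U\in\mathbb R^{n\times2m}$ uniformly among matrices with orthonormal columns orthogonal to those of $\mathbf C$ and $\mathbf V$. Set
$$\mathbf V_*=\mathbf V+\mathbf U(\Omega_*-\Omega)^{1/2},\qquad \mathbf C_*=\mathbf V_*\Omega_*^{-1}.$$
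4. **Filter.** Run the filter of Section 2.2 with $\mathbf C_*$ in place of $\mathbf C$.

We call this the *repaired filter*. Write $G=\mathbf C^\top\mathbf C$ and $G_*=\Omega_*^{-1}$. Since $\mathbf V^\top\mathbf C=\mathbf I$, the construction gives

$$\mathbf V_*^\top\mathbf C=\mathbf I,\qquad \mathbf V_*^\top\mathbf V_*=\Omega_*,\qquad \mathbf C_*^\top\mathbf C_*=\mathbf C_*^\top\mathbf C=G_* . \tag{3}$$

**Theorem 1.** *Let $n\ge4p$. For every $Q$, every sampler for $Q$, and every statistic obeying (1), the repaired filter satisfies:*

*(a) $\mathrm{FDR}\le q$ under model (X);*

*(b) $\mathrm{FDR}_{\rm dir}\le q$ under model (Y).*

The proof is in Appendix A. The two parts use different sources of randomness. Under (X), the repair cannot tell a feature from its knockoff, so it passes their symmetry on to $W$. Under (Y), we condition on the covariates, and (3) gives

$$\mathbf C_*^\top\mathbf y\sim\mathcal N(G_*\gamma,\ \sigma^2G_*). \tag{4}$$

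This is the law the statistic would see in a fixed-X problem with the flip-invariant Gram matrix $G_*$. Note that $\mathbf C_*$ modifies the features as well as the knockoffs, and that its entries need not lie in the support of $Q$.

### 3.2 The price of the repair

By (4), the power under (Y) is exactly that of a fixed-X filter with Gram matrix $G_*$. The next result, proved in Appendix B, compares $G_*$ with $G$.

**Proposition 1.** *Suppose $a\Gamma\preceq G\preceq b\Gamma$, where $a>0$ and $\Gamma\succ0$ is flip-invariant. Put $\rho=(a/b)^2$. Then*

$$\rho\,G\preceq G_*\preceq G,\qquad (\mathbf C-\mathbf C_*)^\top(\mathbf C-\mathbf C_*)\preceq(1-\rho)G .$$

*Moreover, let $\hat\gamma$ and $\hat\gamma_*$ be the penalized least-squares fits on $\mathbf C$ and $\mathbf C_*$, with the same finite convex penalty. Under (Y), conditionally on $\mathbf C$ and $\mathbf C_*$,*

$$\big(\mathbb E\|\mathbf C(\hat\gamma-\hat\gamma_*)\|^2\big)^{1/2}\le\frac{\sqrt{1-\rho}}{\rho}\Big\{\sigma\sqrt{2p}+\big(\mathbb E\|\mathbf C(\hat\gamma-\gamma)\|^2\big)^{1/2}\Big\}.$$

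If $Q$ is correct, the second-moment matrix $\Gamma$ of a row of $\mathbf C$ is flip-invariant. Suppose it is nonsingular and the rows are uniformly sub-Gaussian after whitening. Then $(1-\varepsilon)n\Gamma\preceq G\preceq(1+\varepsilon)n\Gamma$ with $\varepsilon=O_P(\sqrt{p/n})$ [19, Theorem 5.39], and so $\rho\ge1-4\varepsilon$. The information lost is therefore negligible when $p/n\to0$. If $Q$ is wrong, taking $\Gamma=\mathbf I$ shows that a constant fraction is retained whenever $G$ has bounded condition number.

## 4 Knockoffs in High Dimensions

Without a restriction on $\beta$, part (b) of Theorem 1 has no useful analogue for $p\gg n$.

**Proposition 2.** *Let $p>n$, and let every $n$ columns of $\mathbf X$ be linearly independent. If a procedure has $\mathrm{FDR}\le q$ at this design for every $\beta$ in model (Y), then $\mathbb P(\widehat S\ne\emptyset)\le qp/(p-n)$ for every $\beta$.*

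### 4.1 Feature screening and balancing

Split the observations into a pilot sample and an inference sample of size $n_1$. Use the pilot in any way to choose a set $\mathcal S$ of $m\le n_1/5$ features. As in [2], the function $w$ may also depend on the pilot.

From now on $\mathbf X$ and $\mathbf y$ denote the inference sample. Generate knockoffs for all of $\mathbf X$, and form $\mathbf C$ from the columns in $\mathcal S$, which we label $1,\dots,m$. Null features are still defined relative to all $p$ covariates.

We modify Step 1 to limit the influence of the discarded columns. Let $v_j^0$ be column $m+j$ of $\mathbf C(\mathbf C^\top\mathbf C)^{-1}$, let $\mathbf e_{m+j}$ be the corresponding coordinate vector, and fix $\kappa\in(0,\infty]$. Replace column $m+j$ of $\mathbf V$ by

$$v_j=\arg\min\Big\{\|v\|:\ \mathbf C^\top v=\mathbf e_{m+j},\ \ \|\mathbf X_{\mathcal S^c}^\top v\|_\infty\le\kappa\|v_j^0\|\Big\}. \tag{5}$$

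If (5) is infeasible, keep $v_j=v_j^0$ and bar feature $j$ by setting $W_j=0$. The choice $\kappa=\infty$ gives the original Step 1.

Now put $\Omega=\mathbf V^\top\mathbf V$ and carry out Steps 2–4. The columns of $\mathbf C$ and $\mathbf V$ span at most $3m$ dimensions, so $\mathbf U$ exists, and (3) continues to hold.

### 4.2 Sparse signals and directional FDR control

Throughout, $\eta\in(0,1)$ is arbitrary and $\ell=\sqrt{2\log(2m/\eta)}$.

**Theorem 2.** *For any $p$, the screened filter has the following properties.*

*(a) Under (X), $\mathrm{FDR}\le q$.*

*(b) Under (Y), $\mathrm{FDR}_{\rm dir}\le q+\mathbb P(\beta_{\mathcal S^c}\ne0)$.*

*(c) Under (Y), suppose that $\kappa<\infty$ and $\|\mathbf X_k\|^2\le n_1$ for all $k$. For any $a>0$, with $\delta=a(\kappa+2\ell)$,*

$$\mathrm{FDR}_{\rm dir}\le q\,e^{2\delta(\delta+\ell)}+2\eta+\mathbb P\big(\|\beta_{\mathcal S^c}\|_1>a\sigma\big).$$

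Part (c) does not require the screening step to find every signal. Suppose $\beta$ has $s\le m$ nonzero entries, and $\mathcal S$ consists of the $m$ largest entries in absolute value of a pilot estimate $\hat\beta$. Each missed signal can be matched with a distinct screened null whose estimate is at least as large. Hence $\|\beta_{\mathcal S^c}\|_1\le\|\hat\beta-\beta\|_1$.

For the Lasso on a pilot of size proportional to $n$, this error is $O_P(\sigma s\sqrt{\log p/n})$ under a restricted eigenvalue condition [5]. Take $\kappa\asymp\sqrt{\log p}$ and $\eta=1/p$, with $p\to\infty$. Then

$$\limsup\mathrm{FDR}_{\rm dir}\le q\qquad\text{whenever}\qquad s(\log p)^{3/2}=o(\sqrt n).$$

This holds for every working distribution, with no lower bound on the nonzero coefficients.

If $n_1\ge p+3m$, the remainder can be removed altogether. Express $\mathbf C$ and $\mathbf y$ in a basis of the orthogonal complement of the columns of $\mathbf X_{\mathcal S^c}$, and apply Section 3.1. These columns are never swapped, and at least $4m$ dimensions remain, so the proof of Theorem 1 applies unchanged.

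### 4.3 FDR control when both models are wrong

Now let the rows of $\mathbf X$ be i.i.d. from an unknown law, and let

$$y_i=f(X_i)+\epsilon_i,$$

where the $\epsilon_i$ are i.i.d. $\mathcal N(0,\sigma^2)$ and independent of $\mathbf X$. Feature $j$ is null if $f$ does not depend on $x_j$. Assume that the entries of $\mathbf X$ and $\widetilde{\mathbf X}$ lie in $[-1,1]$, as rescaled genotypes do.

For the response error, write $f(x)=x_{\mathcal S}^\top b+h(x)$. Here $b$ is any vector that vanishes on the nulls; it may depend on the pilot and is used only in the analysis. For the covariate error, let $\mathcal G_j$ be generated by the pilot, $\mathbf X_{-j}$, $\widetilde{\mathbf X}_{-j}$, and the unordered pairs $\{X_{ij},\widetilde X_{ij}\}$. Let $\Pi_j$ be the projection orthogonal to all columns of $\mathbf C$ other than $\mathbf D_j$. Define

$$e_Y=\frac{\|h(\mathbf X)\|}{\sigma\sqrt{n_1}},\qquad e_X=\max_{j\in\mathcal S}\frac{\|\mathbb E[\mathbf D_j\mid\mathcal G_j]\|}{\sqrt{n_1}},\qquad \tau=\min_{j\in\mathcal S}\frac{\|\Pi_j\mathbf D_j\|}{\sqrt{n_1}} .$$

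Thus $e_X$ measures how well a feature can be distinguished from its knockoff, and it vanishes if $Q$ is correct. The quantity $\tau^2$ is at least $\lambda_{\min}(G)/n_1$.

**Theorem 3.** *In this setting, the screened filter with $\kappa=\infty$ satisfies, for every $\delta>0$,*

$$\mathrm{FDR}\le q\,e^{2\delta(\delta+\ell)}+3\eta+\mathbb P\left(\tau>0,\ \ \frac{\sqrt{n_1}\,e_Xe_Y+\ell e_Y}{\tau}+2\ell e_Y>\delta\right).$$

Take $\eta=1/n_1$ and suppose $1/\tau=O_P(1)$. Then $\limsup\mathrm{FDR}\le q$ provided that

$$\sqrt{n_1\log n_1}\;e_Xe_Y\to0\qquad\text{and}\qquad e_Y\log n_1\to0$$

in probability. It suffices for both errors to be $O_P(n_1^{-1/4}/\log n_1)$, which allows far more error in $Q$ than the order $n_1^{-1/2}$.

The proof also shows that balancing costs nothing when it is not needed. Under (X), with probability at least $1-\eta$, we have $v_j=v_j^0$ and no feature is barred whenever $\kappa\tau\ge\sqrt{2\log(2mp/\eta)}$.

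## 5 Other Response Models

The repair can be applied to an estimate instead of a design. Let $m=p$, and let $\hat\gamma$ and $\widehat\Omega\succ0$ be computed from $(\mathbf C,\mathbf y)$. We require that replacing $\mathbf C$ by $\mathbf CE$ turns them into $E\hat\gamma$ and $E\widehat\Omega E$. The maximum likelihood estimate and inverse information matrix of a generalized linear model have this property. If the fit does not exist, or $G$ is singular, select nothing.

Let $\Omega_0$ be the flip average of $G^{-1}$. Fix $\zeta\in(0,1]$ and draw $u$ uniformly from $[0,1]$. Let $\hat\lambda$ be the smallest number of the form $e^{\zeta(k+u)}$, $k\in\mathbb Z$, such that $\hat\lambda\Omega_0\succeq(1+\zeta)\widehat\Omega$. Set $\Omega_*=\hat\lambda\Omega_0$, and draw

$$z\sim\mathcal N(\hat\gamma,\ \Omega_*-\widehat\Omega).$$

Apply (2) to $W=w(\Omega_*^{-1},\Omega_*^{-1}z)$, and report the signs of the $z_{m+j}$.

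**Theorem 4.** *(a) Under (X), this filter has $\mathrm{FDR}\le q$.*

*(b) For any distribution of the data, fix $\beta$ and let $\gamma=(\beta;\beta)$. Let $\Omega\succ0$ be a function of $(\mathbf X,\widetilde{\mathbf X})$. Let $\xi$ be defined jointly with the data so that $\xi\mid\mathbf X,\widetilde{\mathbf X}\sim\mathcal N(0,\Omega)$. Put*

$$\Delta_1=\|\Omega^{-1/2}(\hat\gamma-\gamma-\xi)\|,\qquad \Delta_2=\|\Omega^{-1/2}(\widehat\Omega-\Omega)\Omega^{-1/2}\|_F,$$

*with both infinite when the fit does not exist. Then*

$$\mathrm{FDR}_{\rm dir}\le q+\mathbb E\min\{1,\ \Delta_1/\sqrt\zeta+3\Delta_2/\zeta\}.$$

A correct generalized linear model with coefficients $\beta$ remains correct on the design $\mathbf C$, with coefficients $\gamma$, however the knockoffs were generated. For fixed $p$, the usual conditions for asymptotic normality given the design [7] allow a coupling with $\Delta_1,\Delta_2\to0$ in probability. Logistic regression thus yields a filter that is exact when $Q$ is right, and asymptotically valid when only the logistic model is right.

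## 6 Summary

A model-X knockoff filter can be made doubly robust by a repair that treats each feature and its knockoff symmetrically. For the Gaussian linear model with $n\ge4p$, both guarantees are exact and hold for every covariate distribution. In high dimensions, the argument of Barber and Candès for biased signs gives explicit bounds in terms of missed effects or of the product of the two model errors.

The method has limits. Its statistics must depend on the inference sample through inner products, or through a fitted model as in Section 5. Its guarantee on the response side is approximate outside the Gaussian linear model. We have not studied its performance numerically, and we do not know whether the loss of order $\sqrt{p/n}$ is necessary for non-Gaussian $Q$.

## A Proofs

### A.1 A general form of directional FDR control

All the guarantees on the response side follow from one statement. Its case $\delta=0$ is essentially Theorem 4 of [2].

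**Theorem 5.** *Let $\Omega_*\succ0$ be fixed and flip-invariant, and let $z\sim\mathcal N(\theta,\sigma^2\Omega_*)$. Apply (2) to $W=w(\Omega_*^{-1},\Omega_*^{-1}z)$, possibly after setting a fixed set of coordinates to zero. Let $\widehat{\mathrm{sign}}_j=\mathrm{sign}(z_{m+j})$ and $\sigma_j^2=\sigma^2(\Omega_*)_{m+j,m+j}$. Fix $\beta\in\mathbb R^m$ and a set $\mathcal H$ such that*

$$|\theta_{m+j}-\beta_j|\le\delta\sigma_j\quad\text{for all }j\in\mathcal H .$$

*Then*

$$\mathbb E\left[\frac{\#\{j\in\widehat S\cap\mathcal H:\widehat{\mathrm{sign}}_j\ne\mathrm{sign}(\beta_j)\}}{|\widehat S|\vee1}\right]\le q\,e^{2\delta(\delta+\ell)}+\eta .$$

*If $\delta=0$, the left side is at most $q$.*

*Proof.* Put $Z_j=z_{m+j}/\sigma_j$ and $t=\delta+\ell$. By flip invariance, the $Z_j$ are independent of one another and of $z_1,\dots,z_m$. Let $\mathcal V$ be generated by $z_1,\dots,z_m$ and $|Z_1|,\dots,|Z_m|$.

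Let $W^+$ be the statistic computed with each $z_{m+j}$ replaced by its absolute value. It is $\mathcal V$-measurable. Since $\Omega_*$ commutes with flips, (1) gives

$$W_j=\mathrm{sign}(Z_j)\,W_j^+ .$$

So $\mathcal V$ determines $|W|$, and the signs of the $W_j$ are independent given $\mathcal V$. If $j$ is selected, its reported sign is $s_j=\mathrm{sign}(W_j^+)$.

Define the $\mathcal V$-measurable set

$$\mathcal M=\{j\in\mathcal H:\ W_j^+\ne0,\ \ s_j\ne\mathrm{sign}(\beta_j),\ \ |Z_j|\le t\}.$$

For $j\in\mathcal M$ we have $s_j\beta_j\le0$, and hence $s_j\theta_{m+j}/\sigma_j\le\delta$. The Gaussian density then gives

$$\frac{\mathbb P(W_j>0\mid\mathcal V)}{\mathbb P(W_j<0\mid\mathcal V)}=\exp\{2s_j|Z_j|\,\theta_{m+j}/\sigma_j\}\le e^{2\delta t}.$$

By (2), whenever $T<\infty$,

$$\frac{|\widehat S\cap\mathcal M|}{|\widehat S|}\le q\cdot\frac{\#\{j\in\mathcal M:W_j\ge T\}}{1+\#\{j\in\mathcal M:W_j\le-T\}} .$$

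Lemma 1 bounds the expectation of the right side by $qe^{2\delta t}$.

A sign error at $j\in\mathcal H\setminus\mathcal M$ requires $|Z_j|>t$ and $\beta_jZ_j\le0$. These imply $|Z_j-\beta_j/\sigma_j|>t$, and so $|Z_j-\mathbb EZ_j|>\ell$. The probability that this occurs for some $j$ is at most $2me^{-\ell^2/2}=\eta$. This proves the first claim. For the second, let $\eta\downarrow0$. ∎

### A.2 Validity under the covariate model

**Proof of Theorems 1(a), 2(a) and 4(a).** Condition on the pilot, if there is one. Replace $\mathbf C$ by $\mathbf CE$, holding $\mathbf y$ and $\mathbf X_{\mathcal S^c}$ fixed. The rank of $\mathbf C$ is unchanged, and the least-squares matrix $\mathbf V$ becomes $\mathbf VE$.

The same holds with balancing. The feasible set in (5) is unchanged by flipping $\mathbf D_k$ for $k\ne j$, and is negated by flipping $\mathbf D_j$. It is closed and convex, so the minimizer is unique when it exists. Thus $\mathbf V$ again becomes $\mathbf VE$, and the set of barred features is unchanged.

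It follows that $\Omega$ becomes $E\Omega E$, while $\Omega_0$, $\lambda$, $\Omega_*$ and the span of $\mathbf C$ and $\mathbf V$ are unchanged. The matrix $\mathbf V_*$ therefore becomes

$$\mathbf VE+\mathbf UE(\Omega_*-\Omega)^{1/2}E=\big\{\mathbf V+(\mathbf UE)(\Omega_*-\Omega)^{1/2}\big\}E .$$

Since $\mathbf UE$ has the same law as $\mathbf U$, the new $\mathbf C_*$ has the law of $\mathbf C_*E$. In Section 5, likewise, $\hat\lambda$ and $\Omega_*$ are unchanged, and the new $z$ has the law of $Ez$.

In each case, (1) shows that the new $W$ has the law of the old $W$ with the flipped coordinates negated. Under (X), a flip involving only nulls preserves the law of the data. The law of $W$ is therefore invariant under sign changes of its null coordinates, and $\mathrm{FDR}\le q$. ∎

### A.3 Validity under the response model

We first bound the bias. Condition on the pilot, $\mathbf X$, $\widetilde{\mathbf X}$ and $\mathbf U$, and suppose that $\mathbf y\sim\mathcal N(\mathbf X_{\mathcal S}b+r,\sigma^2\mathbf I)$. By (3),

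$$z=\mathbf V_*^\top\mathbf y\sim\mathcal N\big((b;b)+\mathbf V_*^\top r,\ \sigma^2\Omega_*\big),\qquad \mathbf C_*^\top\mathbf y=\Omega_*^{-1}z .$$

Also, $(\Omega_*^{-1}z)_{m+j}$ has the sign of $z_{m+j}$. We are thus in the setting of Theorem 5.

Column $m+j$ of $\mathbf V_*$ is $v_j+u_j$, where $u_j=\mathbf U(\Omega_*-\Omega)^{1/2}\mathbf e_{m+j}$ is orthogonal to $v_j$. The standardized bias therefore satisfies

$$\delta_j:=\frac{|\theta_{m+j}-b_j|}{\sigma_j}\le\frac{|v_j^\top r|}{\sigma\|v_j\|}+\frac{|u_j^\top r|}{\sigma\|u_j\|},$$

where the last term is omitted if $u_j=0$.

Given the pilot and covariates, $u_j/\|u_j\|$ is uniform on the unit sphere of a subspace of dimension $d\ge n_1-3m\ge n_1/4$. A uniform unit vector $u$ in dimension $d$ obeys $\mathbb P(|u^\top r|>x\|r\|/\sqrt d)\le2e^{-x^2/2}$. Hence, with probability at least $1-\eta$,

$$\delta_j\le\frac{|v_j^\top r|}{\sigma\|v_j\|}+\frac{2\ell\|r\|}{\sigma\sqrt{n_1}}\qquad\text{for all }j . \tag{6}$$

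**Proof of Theorems 1(b) and 2(b).** Take $b=\beta_{\mathcal S}$ and $r=\mathbf X_{\mathcal S^c}\beta_{\mathcal S^c}$. We have $r=0$ in Theorem 1, and also in Theorem 2 on the event $\beta_{\mathcal S^c}=0$, which is determined by the pilot. Apply Theorem 5 with $\delta=0$ on this event, and bound the error proportion by one off it. ∎

**Proof of Theorem 2(c).** Take the same $b$ and $r$, and let $\mathcal H$ be the set of features that are not barred. Since $v_j^0$ is the shortest solution of $\mathbf C^\top v=\mathbf e_{m+j}$, we have $\|v_j^0\|\le\|v_j\|$. For $j\in\mathcal H$, the constraint in (5) therefore gives

$$|v_j^\top r|\le\kappa\|v_j\|\,\|\beta_{\mathcal S^c}\|_1 .$$

The column normalization gives $\|r\|\le\sqrt{n_1}\|\beta_{\mathcal S^c}\|_1$. So on the event (6),

$$\max_{j\in\mathcal H}\delta_j\le(\kappa+2\ell)\|\beta_{\mathcal S^c}\|_1/\sigma .$$

Apply Theorem 5 conditionally when this maximum is at most $\delta$, and bound the error proportion by one otherwise. ∎

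**Proof of Theorem 3.** Nothing is selected unless $\mathbf C$ has full rank. In that case $\tau>0$ and $v_j=v_j^0=\Pi_j\mathbf D_j/\|\Pi_j\mathbf D_j\|^2$.

Let $g$ be a $\mathcal G_j$-measurable vector. The projection $\Pi_j$ is also $\mathcal G_j$-measurable. Given $\mathcal G_j$, the entries of $\mathbf D_j$ are independent and lie in $[-1,1]$. By Hoeffding's inequality, with probability at least $1-2e^{-x^2/2}$,

$$|\mathbf D_j^\top\Pi_jg|\le\big|\mathbb E[\mathbf D_j\mid\mathcal G_j]^\top\Pi_jg\big|+x\|\Pi_jg\|\le\|g\|(\sqrt{n_1}\,e_X+x).$$

Dividing by $\|\Pi_j\mathbf D_j\|\ge\sqrt{n_1}\,\tau$ gives

$$\frac{|(v_j^0)^\top g|}{\|v_j^0\|}\le\frac{\|g\|}{\sqrt{n_1}}\cdot\frac{\sqrt{n_1}\,e_X+x}{\tau}. \tag{7}$$

Let $\mathcal H$ be the set of nulls in $\mathcal S$, and let $r=h(\mathbf X)$. For $j\in\mathcal H$, the function $h$ does not depend on $x_j$, so $r$ is $\mathcal G_j$-measurable. Use (7) with $g=r$ and $x=\ell$, take a union bound over $\mathcal H$, and combine with (6). With probability at least $1-2\eta$, either nothing is selected or

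$$\max_{j\in\mathcal H}\delta_j\le e_Y\,\frac{\sqrt{n_1}\,e_X+\ell}{\tau}+2\ell e_Y .$$

Since $b$ vanishes on $\mathcal H$, every selected null counts as a sign error relative to $b$. Theorem 5 completes the proof.

For the remark following the theorem, note that $e_X=0$ under (X). Apply (7) with $g=\mathbf X_k$ for each $k\notin\mathcal S$, and $x=\sqrt{2\log(2mp/\eta)}$. A union bound over $j$ and $k$ shows that, with probability at least $1-\eta$, every $v_j^0$ is feasible in (5) when $\kappa\tau\ge x$. ∎

**Proof of Theorem 4(b).** Define $\lambda$ in the same way as $\hat\lambda$, with the same $u$, but using $\Omega$ in place of $\widehat\Omega$. Put $\Sigma=\lambda\Omega_0-\Omega$, so that $\Sigma\succeq\zeta\Omega$, and draw $z^\circ\sim\mathcal N(\gamma+\xi,\Sigma)$.

Given the covariates and $u$, we have $z^\circ\sim\mathcal N(\gamma,\lambda\Omega_0)$. By Theorem 5, the filter run on $(\lambda,z^\circ)$ has directional FDR at most $q$. It remains to bound the total variation distance between $(\lambda,z^\circ)$ and $(\hat\lambda,z)$, given the data and $\xi$. We may assume $\Delta_2\le\zeta/3$, since otherwise the claimed bound on this distance is one.

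We have $(1-\Delta_2)\Omega\preceq\widehat\Omega\preceq(1+\Delta_2)\Omega$. Before rounding to the grid, the logarithms of $\lambda$ and $\hat\lambda$ therefore differ by at most $2\Delta_2$. The random grid separates them with probability at most $2\Delta_2/\zeta$.

If $\hat\lambda=\lambda$, then $z$ has mean $\hat\gamma$ and covariance $\Sigma+\Omega-\widehat\Omega$. Let $a_i$ be the eigenvalues of $\Sigma^{-1/2}(\Omega-\widehat\Omega)\Sigma^{-1/2}$. They satisfy $\sum_ia_i^2\le\Delta_2^2/\zeta^2\le1/9$, so $a_i-\log(1+a_i)\le a_i^2$. The Kullback–Leibler divergence of the law of $z$ from that of $z^\circ$ is

$$\tfrac12\|\Sigma^{-1/2}(\hat\gamma-\gamma-\xi)\|^2+\tfrac12\sum_i\{a_i-\log(1+a_i)\}\le\tfrac12\left(\frac{\Delta_1^2}{\zeta}+\frac{\Delta_2^2}{\zeta^2}\right).$$

By Pinsker's inequality, the total distance is at most $2\Delta_2/\zeta+\tfrac12(\Delta_1/\sqrt\zeta+\Delta_2/\zeta)$. The error proportion lies in $[0,1]$, so the claim follows. ∎

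## B Additional proofs

**Proof of Proposition 1.** Here $\Omega=G^{-1}$, so $\Gamma^{-1}/b\preceq\Omega\preceq\Gamma^{-1}/a$. Conjugating by flips and averaging gives the same bounds for $\Omega_0$. Hence $\lambda\le b/a$, and

$$\Omega\preceq\Omega_*\preceq(b/a^2)\,\Gamma^{-1}\preceq\Omega/\rho .$$

Inverting proves the bounds on $G_*$. By (3), the matrix $\mathbf R=\mathbf C-\mathbf C_*$ satisfies $\mathbf R^\top\mathbf R=G-G_*\preceq(1-\rho)G$.

For the last claim, let $\epsilon=\mathbf y-\mathbf C\gamma$ and $\Delta=\hat\gamma-\hat\gamma_*$. By the optimality conditions and (3),

$$\mathbf C^\top\epsilon-G(\hat\gamma-\gamma)\qquad\text{and}\qquad\mathbf C_*^\top\epsilon-G_*(\hat\gamma_*-\gamma)$$

are subgradients of the penalty at $\hat\gamma$ and $\hat\gamma_*$, respectively. Monotonicity of the subgradient yields

$$\rho\|\mathbf C\Delta\|^2\le\Delta^\top G_*\Delta\le\big\langle\mathbf R\Delta,\ \epsilon-\mathbf R(\hat\gamma-\gamma)\big\rangle .$$

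Let $P$ be the projection onto the column span of $\mathbf R$. The right side is at most

$$\sqrt{1-\rho}\;\|\mathbf C\Delta\|\,\big(\|P\epsilon\|+\|\mathbf C(\hat\gamma-\gamma)\|\big).$$

Since $\mathbb E\|P\epsilon\|^2\le2p\sigma^2$, Minkowski's inequality finishes the proof. ∎

**Proof of Proposition 2.** Fix $\beta$. For each set $A$ of $n$ columns, there is a vector $\beta^A$ supported on $A$ with $\mathbf X\beta^A=\mathbf X\beta$. All these vectors give the same law for $\widehat S$. If $A$ is chosen uniformly at random, each feature lies outside $A$, and is then null, with probability $1-n/p$. Averaging the FDR guarantee over $A$ gives $q\ge(1-n/p)\,\mathbb P(\widehat S\ne\emptyset)$. ∎
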